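# A short proof of Combot's second-order integrability conditions for homogeneous potentials of degree −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combot determined when the second variational equation of a homogeneous potential of degree −1, along a homothetic orbit, has a virtually abelian Galois group. His proof evaluates a three-index family of residues by computer algebra. We prove the full result by hand, including the converse and the description of the Picard–Vessiot field. One product identity gives a two-term recurrence modulo derivatives, and the integrability table follows from the zeros of its two coefficients.

## 1. The theorem and its history

Let $V$ be a meromorphic potential in $n$ variables, homogeneous of degree $-1$. Consider the system $\ddot q=\nabla V(q)$, with Hamiltonian $\frac12\langle \dot q,\dot q\rangle-V(q)$, where $\langle\,,\rangle$ is the standard complex bilinear form. Let $c\neq0$ be a Darboux point with multiplier $-1$, meaning that $V$ is holomorphic at $c$ and $\nabla V(c)=-c$. Put
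$$M=\nabla^2V(c),\qquad T=D^3V(c),\qquad E_p=\ker\Big(M-\tfrac12(p-1)(p+2)I\Big)\quad(p=0,1,2,\dots).$$

The homothetic orbit $\Gamma$ is $q=\phi(t)c$, where $\frac12\dot\phi^2=1/\phi+1$. Set
$$x=\frac{\dot\phi}{\sqrt2},\qquad w=x^2-1=\frac1\phi,\qquad \ell=\frac12\log\frac{x+1}{x-1}.$$
The coordinate $x$ identifies $\Gamma$ with $\mathbb C\setminus\{\pm1\}$. Let $B$ be either $\mathbb C(x)=\mathbb C(\phi,\dot\phi)$ or the field of all meromorphic functions on $\Gamma$; the proof is the same for both. Let $K/B$ be the Picard–Vessiot extension of the second variational equation along $\Gamma$. Write $G$ for its Galois group and $G^0$ for the identity component.

Define a table $A_{ijk}\in\{0,1\}$, symmetric in its three indices. For $0\le i\le j\le k$ and $e=i+j-k$, set $A_{ijk}=1$ in exactly the following cases:

- $i\ge1$ and $e\in\{2,4,6,\dots\}\cup\{-3,-5,-7,\dots\}$;
- $i=0$ and $k\ge j+2$;
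- $(i,j,k)$ is $(0,0,0)$ or $(0,0,1)$. We call these two triples *exceptional*.

This is the table of [1], with the indices sorted.

**Theorem** (Combot [1], Theorems 2 and 3 and the converse). *Suppose that $M$ is diagonalizable. Then $G^0$ is abelian if and only if both of the following hold:*

*(i) every eigenvalue of $M$ equals $\frac12(p-1)(p+2)$ for some integer $p\ge0$;*

*(ii) $T$ vanishes on $E_i\times E_j\times E_k$ whenever $A_{ijk}=0$.*

*Assume (i) and (ii). If $T(a,a,a)\ne0$ for some $a\in E_0$, or $T(a,a,b)\neq0$ for some $a\in E_0$ and $b\in E_1$, then $K=B(\ell,\log\phi)$ and $G\cong\mathbb C^2$. Otherwise $K=B(\ell)$ and $G\cong\mathbb C$.*

*In particular, (i), (ii) and this description of $K$ and $G$ hold if $V$ is meromorphically integrable.*

The logarithm used in [1] is $\log\big(\frac12+\phi(1+\dot\phi/\sqrt2)\big)=2\ell-\log2$, so the fields are the same.

Apart from textbook facts on linear differential equations, we use one outside result. It is needed only for the last sentence of the Theorem, and [1] uses it in the same way.

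**Morales–Ramis–Simó theorem** [5]. *Suppose a holomorphic Hamiltonian system with $n$ degrees of freedom has $n$ functionally independent meromorphic first integrals in involution near a non-stationary integral curve $\Gamma$. Then the Galois group of each variational equation along $\Gamma$, over the meromorphic functions on $\Gamma$, has abelian identity component.*

### Previous work

Condition (i) is the first-order condition of Morales-Ruiz and Ramis [4], which builds on work of Yoshida and on Kimura's classification of hypergeometric equations.

The rest of the Theorem is due to Combot, and his is the only proof I know. He reduces the problem to a family of residues and obtains a four-term recurrence for them. He then guesses a solution containing eight Gamma factors and verifies it, with computer algebra supplying the boundary values. Sufficiency needs a separate argument by repeated integration by parts. The Picard–Vessiot field needs further residue computations.

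Combot and Koutschan [2] quote this result and extend the computer-algebra method to order three in the plane. Duval and Maciejewski [3] study the analogous integrals of triple products for degrees of absolute value at least 3. They obtain tests to be applied case by case, and refer to Combot for degree $-1$.

### What is new

The new contribution is the proof, whose main step is Lemma 3. Its two-term recurrence holds for the integrands modulo derivatives, rather than only for their residues. It therefore serves for necessity, for sufficiency and for computing $K$. No residue has to be evaluated: each nonvanishing statement reduces to the fact that a Laurent series of degree exactly $-1$ has nonzero residue.

We keep from [1] the variable $x$ and the monodromy test (Lemma 2), which we reprove. The operators $R_p$ below are the classical ladder operators for Legendre functions, in a convenient normalization (compare [6, §14.10]).

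## 2. The variational equations

Functions are regarded as germs at $x=2$. A prime denotes $d/dx$, and
$$L=w\,\frac{d^2}{dx^2},\qquad \mu_p=p(p+1).$$

Write $q=g/w$. Since $d/dt=-(w^2/\sqrt2)\,d/dx$, we have $\ddot q=w^2(\frac12Lg-g)$. Homogeneity gives $\nabla V(q)=w^2\nabla V(g)$. So the equation of motion is $Lg=2(\nabla V(g)+g)$. Substituting $g=c+\varepsilon\xi+\varepsilon^2\eta+\cdots$ gives the variational equations
$$L\xi=2(M+I)\xi,\qquad L\eta=2(M+I)\eta+T(\xi,\xi,\cdot).\tag{1}$$
Note that $2(M+I)$ acts on $E_p$ as multiplication by $\mu_p$.

As usual, (1) becomes linear when the quadratic monomials in $(\xi,\xi')$ are added as unknowns. The field $K$ is generated over $B$ by the components of all solutions of (1) and their derivatives. The rescaling by $w\in B$ does not change it. Let $K_1\subset K$ be the field generated in the same way by the first equation alone.

**Lemma 1.** *The field $K$ is generated over $K_1$ by the primitives of the functions $T(\xi_1,\xi_2,\xi_3)/w$, where $\xi_1,\xi_2,\xi_3$ solve the first equation of (1).*

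*Proof.* Let $(\xi,\eta)$ solve (1), and let $\zeta$ solve the first equation. Since $M$ is symmetric,
$$\big(\langle\eta',\zeta\rangle-\langle\eta,\zeta'\rangle\big)'=T(\xi,\xi,\zeta)/w .$$
As $\zeta$ runs through a basis of solutions, these $2n$ primitives are related to $(\eta,\eta')$ by an invertible matrix over $K_1$. Polarizing in $\xi$ gives the lemma. ∎

Analytic continuation along a loop in $\Gamma$ defines an element of $G$. If $G^0$ is abelian and has index $r$, then

$$\text{the $m$-th powers of any two elements of $G$ commute whenever } r\mid m.\tag{2}$$

**Necessity of (i).** Assume that $G^0$ is abelian. Let $\lambda$ be an eigenvalue of $M$ and put $\mu=2(\lambda+1)$. The solutions of the Fuchsian equation $Lu=\mu u$ lie in $K$. We must show that $\mu=\mu_p$ for some integer $p\geq 0$, so we may assume $\mu\ne0$.

The exponents at $x=\pm1$ are $0$ and $1$. The equation forces a solution holomorphic at either point to vanish there, so the solution with exponent $0$ contains a logarithm. Each of the two local monodromies is therefore a nontrivial unipotent matrix, whose fixed line consists of the solutions holomorphic at that point.

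By (2), nonzero powers of these two matrices commute, so their fixed lines coincide. A nonzero solution on this line is entire and has polynomial growth. It is thus a polynomial vanishing at $\pm1$, say of degree $p+1$. Comparing leading coefficients gives $\mu=\mu_p$. ∎

## 3. First-order solutions and the residue test

Let $F=\mathbb C[x,1/w,\ell]$. This ring is closed under differentiation because $\ell'=-1/w$. Write $F'=\{f':f\in F\}$.

Since $\ell=x^{-1}+\frac13x^{-3}+\cdots$, each $f\in F$ has a Laurent expansion on $|x|>1$ with finitely many positive powers. Let $\deg f$ be its highest exponent, and let $\operatorname{res}f$ be the coefficient of $x^{-1}$.

The function $\ell$ is transcendental over $\mathbb C(x)$, so $N=\partial/\partial\ell$ is a well-defined derivation of $F$. It commutes with $d/dx$. Put
$$\rho(f)=\operatorname{res}(Nf).$$
Both $\operatorname{res}$ and $\rho$ vanish on $F'$.

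**Lemma 2** (Combot's test). *If $G^0$ is abelian and $f\in F$ has a primitive $\Phi\in K$, then $\rho(f)=0$.*

*Proof.* Put $\tau=2\pi\sqrt{-1}$. Let $\gamma$ be continuation counterclockwise along $|x|=2$. It adds $\tau\operatorname{res}h$ to any primitive of any $h\in F$. Let $\sigma$ be continuation counterclockwise around $-1$ alone, so that $\sigma\ell=\ell+\tau/2$. Then
$$\sigma^m\gamma^m\Phi=\sigma^m\Phi+m\tau\operatorname{res}f,\qquad \gamma^m\sigma^m\Phi=\sigma^m\Phi+m\tau\operatorname{res}(\sigma^mf).$$
By (2), the polynomial $\alpha\mapsto\operatorname{res}f(x,\ell+\alpha)$ takes the value $\operatorname{res}f$ infinitely often, so it is constant. Its derivative at $0$ is $\rho(f)$. ∎

For $p\in\mathbb Z$, let $S_p$ be the solution space of $Lu=\mu_pu$. Note that $S_{-p-1}=S_p$. For $u\in S_p$, define $R_pu$ by the first formula below; the second follows by differentiation:
$$R_pu=wu'+pxu,\qquad (R_pu)'=(p+2)(xu'+pu).\tag{3}$$
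Differentiating again gives $L(R_pu)=\mu_{p+1}R_pu$, so $R_p$ maps $S_p$ to $S_{p+1}$. The map $(u,u')\mapsto(R_pu,(R_pu)')$ has determinant $p(p+2)$. Hence $R_p$ is bijective for $p\ge1$.

Define elements of $S_p\cap F$ by
$$P_0=x,\quad P_{p+1}=R_pP_p\ \ (p\ge0),\qquad\qquad Q_1=w\ell-x,\quad Q_{p+1}=R_pQ_p\ \ (p\ge1).$$
Here $Q_1\in S_1$ because $Q_1''=2\ell-2x/w$. All we need to know about these functions is
$$NP_p=0,\qquad NQ_p=P_p,\qquad \deg P_p=p+1,\qquad \deg Q_p=-p.\tag{4}$$

The first two formulas hold because $NP_0=0$, $NQ_1=w=P_1$, and $N$ commutes with $R_p$. The third holds because $R_p$ turns a leading term $x^{p+1}$ into $(2p+1)x^{p+2}$.

For the fourth, start from $Q_1=-\frac23x^{-1}+\cdots$ and use induction. The function $Q_{p+1}$ is nonzero, and its degree $d$ is at most $1-p$. Its differential equation forces $d(d-1)=\mu_{p+1}$, so $d=-p-1$.

Thus $S_0$ has basis $1,x$, and $S_p$ has basis $P_p,Q_p$ for $p\ge1$. In particular, every $S_p$ lies in $F$.

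## 4. The two-term recurrence

Write $[u,v,z]$ for the class of $uvz/w$ in the vector space $F/F'$. For $g\in F$ and $z\in S_k$, Green's identity reads
$$\frac{(Lg-\mu_kg)\,z}{w}=(g'z-gz')'\in F'.\tag{5}$$

**Lemma 3.** *Let $i,j,k\ge0$ and $e=i+j-k$. There is a constant $\kappa>0$ such that, for all $u\in S_i$, $v\in S_j$ and $z\in S_k$,*
$$(e+3)\,[R_iu,R_jv,z]=\kappa\,e\,[u,v,z].\tag{6}$$

*Proof.* Put $s=i+j$, $\hat u=R_iu$ and $\hat v=R_jv$. The product rule gives $L(uv)=(\mu_i+\mu_j)uv+2wu'v'$. Since $\mu_s-\mu_i-\mu_j=2ij$,
$$(L-\mu_s)(uv)=2\,(wu'v'-ij\,uv).$$
Likewise $\mu_{s+3}-\mu_{i+1}-\mu_{j+1}=2(i+2)(j+2)$, so the product rule and (3) give
$$(L-\mu_{s+3})(\hat u\hat v)=2(i+2)(j+2)\Big\{w(xu'+iu)(xv'+jv)-(wu'+ixu)(wv'+jxv)\Big\}.$$
Inside the braces the mixed terms cancel. Because $x^2-w=1$, what remains is $wu'v'-ij\,uv$. Therefore
$$(L-\mu_{s+3})(\hat u\hat v)=(i+2)(j+2)\,(L-\mu_s)(uv).\tag{7}$$

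Multiply (7) by $z/w$ and pass to $F/F'$. By (5), we may replace $L$ by $\mu_k$ on both sides. Finally,
$$\mu_{s+3}-\mu_k=(e+3)(s+k+4),\qquad \mu_s-\mu_k=e\,(s+k+1).$$
This gives (6) with $\kappa=(i+2)(j+2)(s+k+1)/(s+k+4)$. ∎

## 5. Reading off the table

Let $W_{ijk}\subset F$ be the span of the functions $uvz/w$ with $u\in S_i$, $v\in S_j$ and $z\in S_k$. It is symmetric in the indices.

**Proposition 4.** *Let $0\le i\le j\le k$.*

*(a) If $A_{ijk}=0$, then $\rho$ does not vanish identically on $W_{ijk}$.*

*(b) If $A_{ijk}=1$ and the triple is not exceptional, then $W_{ijk}\subset F'$.*

*(c) If the triple is exceptional, then $W_{ijk}+F'=\mathbb C\,x/w+F'$.*

*Proof.* Relation (6) links $(i,j,k)$ to $(i+1,j+1,k)$, a step that increases $e$ by 2. Both of its coefficients are nonzero, except at the steps $e=0\to2$ and $e=-3\to-1$. In Cases 1–4 we assume $i\ge1$.

**Case 1: $e=2m\ge2$.** The triple $(i-m,j-m,k)$ has $e=0$. Its indices are positive, since $i-m=(i+k-j)/2$. At this triple the right side of (6) is zero. The maps $R_p$ with $p\ge1$ are surjective, so all classes vanish at the next triple. By (6) they then vanish at every later triple, including $(i,j,k)$. This proves (b) in this case.

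**Case 2: $e\le-3$, odd.** If $e=-3$, the left side of (6) is zero, so every $[u,v,z]$ vanishes. Downward induction with (6) gives the same for $e=-5,-7,\dots$. This proves (b) in this case.

**Case 3: $e\le0$, even.** We show that $\rho[Q_i,Q_j,Q_k]\neq0$. Stepping up to $e=0$ multiplies this class by a nonzero constant, so we may assume $k=i+j$. By (4),
$$N\Big(\frac{Q_iQ_jQ_k}{w}\Big)=\frac{P_iQ_jQ_k}{w}+\frac{Q_iP_jQ_k}{w}+\frac{Q_iQ_jP_k}{w}.$$
The three terms have degrees $-1-2j$, $-1-2i$ and $-1$. The residue is therefore nonzero, and (a) holds.

**Case 4: $e=2m-1\ge-1$.** Here $i-m=(i+k-j-1)/2\ge0$. By (6), $[P_i,P_j,Q_k]$ is a nonzero multiple of $[P_{i-m},P_{j-m},Q_k]$. The function $P_{i-m}P_{j-m}Q_k/w$ has degree $e-2m=-1$, so $\operatorname{res}[P_i,P_j,Q_k]\ne0$. Statement (a) follows, because
$$2P_iP_jQ_k=N\big(Q_iP_jQ_k+P_iQ_jQ_k-Q_iQ_jP_k\big).$$

**Case 5: $i=0$, not exceptional.** By (5), $[1,v,z]=0$ whenever $v$ and $z$ belong to different spaces $S_p$. Also, for $v\in S_j=S_{-j-1}$,
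$$(2j+1)\,xv=R_jv-R_{-j-1}v,\qquad R_jv\in S_{j+1},\quad R_{-j-1}v\in S_{-j}=S_{j-1}.\tag{8}$$
There are three possibilities.

- If $k\ge j+2$, then $[1,v,z]=[x,v,z]=0$ for all $v\in S_j$ and $z\in S_k$. So (b) holds.
- If $k=j\ge1$, then $N(Q_k^2/w)=2P_kQ_k/w$ has degree $-1$. So $\rho[1,Q_k,Q_k]\ne0$, and (a) holds.
- If $k=j+1\ge2$, then (8) gives $(2j+1)[x,Q_j,Q_k]=[1,Q_k,Q_k]$. So (a) holds by the previous computation.

**Case 6: the exceptional triples.** Every element of $W_{000}$ or $W_{001}$ has the form $h'\ell+g/w$, with $g,h$ polynomials. Modulo $F'$ this equals $(h+g)/w$. Polynomials and $1/w=-\ell'$ lie in $F'$, so its class is a multiple of the class of $x/w$. Nonzero classes do occur, because $x/w\in W_{000}$ and $x^2Q_1/w\in W_{001}$ both have degree $-1$. This proves (c). ∎

## 6. Proof of the Theorem

Condition (i) is necessary by Section 2, so assume that it holds. Since $M$ is diagonalizable, the solutions of the first equation of (1) are spanned by the products $u\,a$ with $u\in S_p$ and $a\in E_p$. Hence $K_1\subset B(\ell)$.

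Euler's relation gives $Mc=-2\nabla V(c)=2c$, so $E_2\ne0$ and $Q_2\in K_1$. By (4), $Q_2-P_2\ell$ is rational. Therefore $K_1=B(\ell)$.

Lemma 1 and the trilinearity of $T$ now give:

> $K$ is generated over $B(\ell)$ by the primitives of the elements of those $W_{ijk}$ for which $T$ is not identically zero on $E_i\times E_j\times E_k$.

If (ii) fails, Proposition 4(a) provides an $f\in F$ that has a primitive in $K$ and satisfies $\rho(f)\ne0$. By Lemma 2, $G^0$ is not abelian.

Suppose (ii) holds. By Proposition 4(b), the non-exceptional triples add nothing to $B(\ell)$. By Proposition 4(c), an exceptional triple on which $T\neq0$ adds exactly
$$\int\frac{x\,dx}{w}=-\frac12\log\phi .$$
By polarization, such a triple exists precisely when $T(a,a,a)\neq0$ for some $a\in E_0$, or $T(a,a,b)\ne0$ for some $a\in E_0$ and $b\in E_1$. So $K$ is as stated: either $B(\ell)$, or
$$B(\ell,\log\phi)=B\big(\log(x-1),\log(x+1)\big).$$

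The group $G$ acts faithfully on these logarithms by translations, so it is an algebraic subgroup of $\mathbb C$ or of $\mathbb C^2$, respectively. It contains the monodromy translations $\frac\tau2\mathbb Z$ or $(\tau\mathbb Z)^2$, which are Zariski dense. Thus $G\cong\mathbb C$ or $G\cong\mathbb C^2$, and in particular $G^0$ is abelian.

Finally, suppose that $V$ is meromorphically integrable. The Morales–Ramis–Simó theorem shows that $G^0$ is abelian when $B$ is the field of meromorphic functions on $\Gamma$. Hence (i) and (ii) hold. These conditions do not depend on $B$, so the description of $K$ and $G$ also holds over $\mathbb C(\phi,\dot\phi)$. ∎
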